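\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,geometry}
\numberwithin{equation}{section}

\def\ee{\varepsilon}
\def\R{\mathbb{R}}
\def\cM{\mathcal{M}}
\def\cO{\mathcal{O}}
\def\cL{\mathcal{L}}
\def\cD{\mathcal{D}}
\def\fm{\mathfrak{m}}
\def\re{{\rm e}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\begin{document}

\title{A Fenichel theorem for nonlinear, piecewise-smooth, continuous systems of ODEs.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When a slow-fast system is continuous but only piecewise-smooth, its critical manifold typically has a corner and Fenichel's theorem is unavailable. We prove that the attracting case of the theorem nevertheless holds for nonlinear systems in any dimension, provided the piecewise-linear approximation of the layer equations is globally stable at the corner. There is a Lipschitz slow manifold that contains all nearby invariant sets and attracts with asymptotic phase. The result covers every finite order of tangency with the switching manifold, and it gives a centre manifold for generic boundary equilibrium bifurcations of such systems. If the pieces are analytic, reduction of the invariant dynamics needs no genericity assumption at all. Three examples mark the limits of the theory. The analytic result is false for $C^\infty$ systems. Simpson's conjectured criterion for global stability is false with three or more fast variables. Finally, a critical manifold of saddle type need not have any continuous invariant graph near it.
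\end{abstract}

\section{Introduction}
\label{sec:intro}

Invariant manifolds allow a large system of ODEs to be replaced by a small one without losing any of its long-term behaviour. For smooth slow-fast systems the basic result is due to Fenichel \cite{Fe79}. A normally attracting critical manifold $\cM_0$ perturbs to a slow manifold $\cM_\ee$, the slow variables obey a closed equation on $\cM_\ee$, and each nearby orbit converges rapidly to an orbit on $\cM_\ee$.

Models with diodes, compliant contacts or thresholds are often continuous but non-differentiable on a switching manifold \cite{DiBu08}. Their critical manifolds have corners, and these are where the interesting events occur, notably boundary equilibrium bifurcations (BEBs). Near a corner the linearised fast dynamics switches between two matrices. It can be expanding even when both matrices are stable, so the usual constructions of $\cM_\ee$ break down.

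Several partial remedies are known. Slow manifolds can be built separately on each side of the switching manifold \cite{KoGl11,PrTe16}, and spectral submanifolds can be matched across it \cite{BeCe24}, but the pieces do not in general join. Invariant cones, and their nonlinear counterparts, give reductions near certain boundary equilibria \cite{WeKu12}. Cone and frequency-domain conditions give Lipschitz invariant manifolds and low-dimensional dynamics without differentiability \cite{Mi91,MiFo18}. However, these conditions control arbitrary switching between the two matrices, and this is too much to ask even of a lightly damped oscillator with a one-sided spring (see \S\ref{sub:smooth}).

The work closest to ours is that of Simpson \cite{Si18}, see also \cite{Si22}. For piecewise-linear (PWL) systems in a canonical form, he showed that global stability of the layer equations traps orbits within $\cO(\ee)$ of $\cM_0$. He left open whether a slow manifold exists and what invariant sets the trapping region can contain. He also conjectured that global stability follows from stability of the equilibrium at the corner, and asked what happens when $\cM_0$ is of saddle type.

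Here we obtain a slow manifold for general nonlinear systems, assuming only Simpson's stability condition for their PWL approximations and a mild condition on the contact between the reduced flow and the switching manifold (Theorem \ref{th:main}). When the pieces are analytic, the contact condition is needed only at the boundary of the region considered, and the reduction of invariant sets does not need it at all (Theorem \ref{th:analytic}).

The proof shows that the switching pattern of an orbit that has always been near $\cM_0$ cannot be arbitrary. After rescaling, the switching function along such an orbit is the response of a PWL system to a \emph{polynomial} input. For analytic systems this holds however small the switching function is, and we deduce it from the Artin--Rees lemma. The general strategy of rescaling at a maximum and applying a Liouville theorem is borrowed from elliptic PDEs \cite{GiSp81,PoQu07}. Chains of ideals of Lie derivatives have previously been used to bound oscillations of trajectories, for instance in \cite{NoYa99}.

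In \S\ref{sec:limit} we set out the class of systems and the hypotheses. In \S\ref{sec:full} we state the main theorems and derive them from one estimate, which is proved in \S\ref{sec:passage}. In \S\ref{sec:limits} we show that analyticity cannot be replaced by smoothness, disprove Simpson's conjecture, and show that the theorem fails for saddle-type critical manifolds. Open problems are collected in \S\ref{sec:conc}.

\section{Dynamics in the slow-fast limit}
\label{sec:limit}

\subsection{A general piecewise-smooth form}

Write $s^+ = \max(s,0)$ and $z = (x,y)$, with $x \in \R^k$ and $y \in \R^m$. We study
\begin{equation}
\begin{split}
\dot{x} &= F(z;\ee) = f(z;\ee) + h(z)^+\, b(z;\ee), \\
\dot{y} &= \ee G(z;\ee) = \ee \left( g(z;\ee) + h(z)^+\, d(z;\ee) \right),
\end{split}
\label{eq:sys}
\end{equation}
where $f,g,b,d,h$ are $C^\infty$ and $\ee \ge 0$ is small. Every continuous system with two smooth pieces, separated by a regular level set $\Sigma = \{h=0\}$, has this form, because the difference between the pieces is divisible by $h$. The set $\Sigma$ may have several components. We call \eqref{eq:sys} \emph{analytic near $p$} if the five functions are real-analytic near $(z;\ee) = (p;0)$.

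Parameters are included as slow variables with zero derivative. Thus $y = (\bar{y},\mu)$, where $\bar{y} \in \R^q$ and the $\mu$-components of $g$ and $d$ vanish identically.

Setting $\ee = 0$ gives the \emph{layer equations}. We suppose that they have a \emph{critical manifold}
\[
\cM_0 = \{ (H(y),y) \mid y \in U \}, \qquad F(H(y),y;0) = 0,
\]
where $U \subset \R^m$ is open and $H$ is locally Lipschitz. The \emph{reduced system} is $\frac{dy}{d\tau} = G(H(y),y;0)$, where $\tau = \ee t$. Points of $\cM_0 \cap \Sigma$ are called \emph{switching points}. A point $(x,y)$ lies \emph{over} a set $K \subset U$ if $y \in K$, and we write
\[
K_\rho = \{ (x,y) \mid y \in K,\ \| x - H(y) \| \le \rho \}.
\]
Throughout, $C$ denotes positive constants that are independent of $\ee$ and may change from line to line.

\subsection{Stability of the critical manifold}

At a switching point $p$ put
\[
A = A_L = D_x f(p;0), \qquad b = b(p;0), \qquad \ell = D_x h(p), \qquad A_R = A + b \ell .
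\]
The PWL approximation of the layer equations at $p$ is
\begin{equation}
\dot{\xi} = A \xi + b \sigma^+, \qquad \sigma = c + \ell \xi,
\label{eq:model}
\end{equation}
where the scalar $c$ measures the offset from the corner. Suppose $A_L$ and $A_R$ are Hurwitz, meaning that their eigenvalues have negative real part. Then for constant $c$ there is a unique equilibrium. At it $\sigma = c$ if $c \le 0$, and $\sigma = c \det A_L / \det A_R$ if $c \ge 0$. In particular $\sigma$ has the sign of $c$.

\begin{definition}
We call $\cM_0$ \emph{globally stable} if
\begin{enumerate}
\item[(i)] $D_x F(p;0)$ is Hurwitz at each $p \in \cM_0 \setminus \Sigma$, and
\item[(ii)] at each switching point $A_L$ and $A_R$ are Hurwitz, and the equilibrium of \eqref{eq:model} is globally asymptotically stable for every constant $c \in \R$.
\end{enumerate}
\label{df:stable}
\end{definition}

If the pair $(A,\ell)$ is observable, an affine change of variables \cite[Proposition 2.1]{Si18} converts \eqref{eq:model} into the layer equation of Simpson's canonical form, whose parameter $y_1$ is a positive multiple of $c$. So (ii) is his hypothesis, imposed on the PWL approximation. Nothing is required of the nonlinear system far from $\cM_0$.

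By scaling, only $c = -1,0,1$ need to be checked. The condition holds, for example, for any mechanical system
\[
M \ddot{u} + N \dot{u} + S u = -\nu (c + \nu^{\sf T} u)^+
\]
with $M,N,S$ symmetric and positive definite, since its energy is a strictly convex Lyapunov function. In low dimensions it is automatic. The next fact is essentially contained in the planar theory of \cite{FrPo98}, and a short proof is given in Appendix \ref{app:planar}.

\begin{lemma}
If $k \le 2$ and $A_L$ and $A_R$ are Hurwitz, then the equilibrium of \eqref{eq:model} is globally asymptotically stable for every constant $c$.
\label{le:planar}
\end{lemma}

\subsection{Contact with the switching manifold}

Let $p = (H(y_p),y_p)$ be a switching point at which $A_L$ is invertible. Near $p$ the equation $f(x,y;0) = 0$ has a smooth solution $x = H_L(y)$. Define
\[
h_0(y) = h(H_L(y),y), \qquad \cD_0 = g(H_L(y),y;0) \cdot \nabla_y \,.
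\]

\begin{definition}
The switching point $p$ is \emph{non-degenerate} if either
\begin{enumerate}
\item[(a)] $\cD_0^j h_0(y_p) \ne 0$ for some $j \ge 1$, or
\item[(b)] the vectors $\nabla_{\bar{y}} \cD_0^j h_0(y_p)$, for $j = 0,\ldots,q-1$, are linearly independent.
\end{enumerate}
Otherwise it is \emph{degenerate}.
\label{df:nondeg}
\end{definition}

Condition (a) says that the reduced flow crosses $\Sigma$, or is tangent to it to finite order. At a boundary equilibrium of the reduced system, (b) is the usual observability condition for a generic BEB. Degeneracy therefore requires either infinite-order contact away from equilibria, or an unobservable boundary equilibrium. The canonical form of \cite{Si18} has no degenerate points. Both (a) and (b) are open conditions, so the degenerate points form a closed subset of $\cM_0$.

\section{The dynamics of the full system}
\label{sec:full}

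\subsection{A slow manifold}

\begin{theorem}
Suppose $\cM_0$ is globally stable and let $\Omega \subset U$ be compact. Suppose that every degenerate switching point over $\Omega$ (if there are any) lies over the interior of $\Omega$, and that \eqref{eq:sys} is analytic near it. Then there exist a neighbourhood $V$ of $\Omega$ and $C, \gamma, \rho, \ee_0 > 0$ such that, for each $\ee \in (0,\ee_0]$, there is a function $H_\ee : V \to \R^k$ with the following properties.
\begin{enumerate}
\item[(i)] $H_\ee$ has Lipschitz constant at most $C$, and $\| H_\ee - H \| \le C \ee$.
\item[(ii)] The graph $\cM_\ee$ of $H_\ee$ is locally invariant: orbits can enter or leave it only over $\partial V$. It contains every point whose backward orbit stays in $\Omega_\rho$.
\item[(iii)] Let $\tilde{z}$ be a solution with $\tilde{z}(0) \in \Omega_\rho$ and $\tilde{y}(t) \in \Omega$ for $0 \le t < T$, where $T \le \infty$. Then there is a solution $z$ on $\cM_\ee$ with
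\[
\| \tilde{z}(t) - z(t) \| \le C \re^{-\gamma t} \| \tilde{x}(0) - H_\ee(\tilde{y}(0)) \|, \qquad 0 \le t < T.
\]
\end{enumerate}
\label{th:main}
\end{theorem}

The dynamics near $\cM_0$ is therefore described exactly by the $m$-dimensional equation
\begin{equation}
\frac{dy}{d\tau} = G(H_\ee(y),y;\ee),
\label{eq:slow}
\end{equation}
whose right-hand side is uniformly Lipschitz and within $\cO(\ee)$ of that of the reduced system. If $\Omega$ is a neighbourhood of a generic BEB in $(\bar{y},\mu)$-space, then $\cM_\ee$ is a parameter-dependent centre manifold whose size does not shrink with $\ee$. For instance, if $q = 2$ then the Poincar\'e--Bendixson theorem applies to every orbit that remains in $\Omega_\rho$, however many fast variables there are.

The condition at $\partial \Omega$ serves only to construct the part of $\cM_\ee$ that enters from outside. For invariant sets it can be dropped.

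\begin{theorem}
Suppose $\cM_0$ is globally stable, $\Omega \subset U$ is compact, and \eqref{eq:sys} is analytic near each degenerate switching point over $\Omega$. Then there exist $C, \rho, \ee_0 > 0$ such that, for each $\ee \in (0,\ee_0]$, there is a function $H_\ee : \Omega \to \R^k$ satisfying (i) whose graph contains every point whose backward orbit stays in $\Omega_\rho$. In particular, projection to $y$ is a bi-Lipschitz conjugacy from the maximal invariant set in $\Omega_\rho$ to an invariant set of \eqref{eq:slow}.
\label{th:analytic}
\end{theorem}

Global stability cannot be omitted. Consider \eqref{eq:model} with $c$ as the only slow variable and $\dot{c} = 0$. Conclusion (iii) near $c = 0$, together with scaling, says precisely that the equilibrium is globally exponentially stable for all $c$.

\subsection{Proofs of the theorems}

Let $K \subset U$ be compact and let $\chi : \R^m \to [0,1]$ be smooth. We work with the modified system
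\begin{equation}
\dot{x} = F(z;\ee), \qquad \dot{y} = \ee \chi(y) G(z;\ee).
\label{eq:mod}
\end{equation}
We call $(K,\chi)$ \emph{admissible} if, for each degenerate switching point $p$ over $K$, the system \eqref{eq:sys} is analytic near $p$ and $\chi = 1$ near $y_p$. For two solutions $z$ and $\tilde{z}$ we write $\Delta x = \tilde{x} - x$ and $\Delta y = \tilde{y} - y$. The theorems rest on the following estimate, proved in \S\ref{sec:passage}.

\begin{proposition}
Suppose $\cM_0$ is globally stable and $(K,\chi)$ is admissible. Then there exist $C_0 \ge 1$ and $\gamma, \rho_0, \ee_0 > 0$ such that, for all $\ee \in [0,\ee_0]$ and all solutions $z : (-\infty,t_1] \to K_{\rho_0}$ and $\tilde{z} : [t_0,t_1] \to K_{\rho_0}$ of \eqref{eq:mod},
\begin{equation}
\re^{\gamma t_1} \| \Delta x(t_1) \| \le C_0 \Big( \re^{\gamma t_0} \| \Delta x(t_0) \| + \max_{t_0 \le s \le t_1} \re^{\gamma s} \| \Delta y(s) \| \Big).
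\label{eq:key}
\end{equation}
\label{pr:key}
\end{proposition}

The two solutions play different roles here. The solution $z$ must have stayed near $\cM_0$ for all past time, whereas $\tilde{z}$ is arbitrary.

\begin{proof}[Proof of Theorems \ref{th:main} and \ref{th:analytic}]
Steps 1 and 2 apply to any admissible pair. We reduce $\ee_0$ whenever necessary.

\emph{Step 1: trapping.}
Let $\rho = \rho_0/(4C_0)$ and $e(t) = \| x(t) - H(y(t)) \|$. Apply \eqref{eq:key} with $\ee = 0$ and with $z$ an equilibrium on $\cM_0$. It shows that solutions of the layer equations starting in $K_\rho$ stay in $K_{\rho_0}$ and satisfy $e(t) \le C_0 \re^{-\gamma t} e(0)$.

Fix $T_0$ with $C_0 \re^{-\gamma T_0} \le \frac12$. By Gr\"onwall's inequality and the Lipschitz property of $H$, a solution of \eqref{eq:mod} over $K$ with $e(0) \le \rho$ satisfies $e(t) \le C_0 \re^{-\gamma t} e(0) + C \ee$ for $0 \le t \le T_0$. In particular $e(T_0) \le \frac12 e(0) + C\ee \le \rho$, so we may iterate. For as long as the solution lies over $K$, it stays in $K_{\rho_0}$ and
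\begin{equation}
e(t) \le C \left( 2^{-t/T_0} e(0) + \ee \right).
\label{eq:trap}
\end{equation}
Let $\Lambda_\ee$ be the set of points whose backward orbits stay in $K_\rho$. By \eqref{eq:trap}, $\Lambda_\ee \subset K_{C\ee}$.

\emph{Step 2: the Lipschitz bound.}
Take two backward orbits in $\Lambda_\ee$ and let $Y = \sup_{s \le 0} \re^{\gamma s} \| \Delta y(s) \|$, which is finite. Letting $t_0 \to -\infty$ in \eqref{eq:key} gives $\| \Delta x(s) \| \le C_0 Y \re^{-\gamma s}$ for $s \le 0$. Since
\begin{equation}
\| \Delta \dot{y} \| \le C \ee \left( \| \Delta x \| + \| \Delta y \| \right),
\label{eq:dy}
\end{equation}
integration from $s$ to $0$ yields $Y \le \| \Delta y(0) \| + C \ee Y$. Hence $\| \Delta x(0) \| \le 2 C_0 \| \Delta y(0) \|$. So $\Lambda_\ee$ is the graph of a uniformly Lipschitz function $H_\ee$ on a subset of $K$.

For Theorem \ref{th:analytic} take $K = \Omega$ and $\chi \equiv 1$. Extend each component of $H_\ee - H$ to $\Omega$ with the same Lipschitz constant, and truncate it at $\pm C \ee$. This proves Theorem \ref{th:analytic}.

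\emph{Step 3: a full graph.}
Under the hypotheses of Theorem \ref{th:main}, the degenerate points form a closed set with no point over $\partial \Omega$. So there is a compact neighbourhood $K \subset U$ of $\Omega$ with no degenerate point over $K \setminus \Omega$. Choose $\chi$ supported in the interior of $K$ and equal to $1$ on an open neighbourhood $V$ of $\Omega$. Then $(K,\chi)$ is admissible. Solutions of \eqref{eq:mod} cannot cross $\partial K$, so $\Lambda_\ee$ is invariant by \eqref{eq:trap}.

For $T > 0$, map $y \in K$ to the $y$-component at time $T$ of the solution starting at $(H(y),y)$, and extend this map by the identity to $\R^m$. The result is continuous and equals the identity outside a compact set, so it has degree one and is onto. Thus over each $y \in K$ there is a point whose backward orbit stays in $K_{C\ee}$ for time $T$. Letting $T \to \infty$ along a subsequence gives a point of $\Lambda_\ee$ over $y$. Hence $H_\ee$ is defined on all of $K$. Since \eqref{eq:mod} and \eqref{eq:sys} agree over $V$, we have (i) and (ii).

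\emph{Step 4: asymptotic phase.}
Continue $\tilde{z}$ for all $t \ge 0$ as a solution of \eqref{eq:mod}, and let $\delta = \| \tilde{x}(0) - H_\ee(\tilde{y}(0)) \|$. Given $T' > 0$, let $z$ be the solution in $\Lambda_\ee$ with $y(T') = \tilde{y}(T')$, and let $Y = \max_{0 \le s \le T'} \re^{\gamma s} \| \Delta y(s) \|$. Then $\| \Delta x(0) \| \le \delta + C Y$, so \eqref{eq:key} gives $\| \Delta x(s) \| \le C (\delta + Y) \re^{-\gamma s}$. Integrating \eqref{eq:dy} from $s$ to $T'$ gives $Y \le C \ee (\delta + Y)$, and so $Y \le C \ee \delta$.

Letting $T' \to \infty$ along a subsequence, we obtain a solution in $\Lambda_\ee$ with
\[
\| \Delta x(t) \| \le C \delta \re^{-\gamma t}, \qquad \| \Delta y(t) \| \le C \ee \delta \re^{-\gamma t}, \qquad t \ge 0.
\]
The second bound keeps $y(t)$ in $V$ while $\tilde{y}(t) \in \Omega$. This proves (iii).
\end{proof}

\section{Passage through the switching manifold}
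\label{sec:passage}

In this section $\cM_0$ is globally stable and $(K,\chi)$ is admissible.

Let $\phi_t$ be the flow of \eqref{eq:model} with $c = 0$. It is positively homogeneous, and a globally asymptotically stable equilibrium attracts compact sets uniformly. So at each switching point there is a $T$ with $\| \phi_T(\xi) \| \le \frac14 \| \xi \|$ for all $\xi$. The same bound, with $\frac12$ in place of $\frac14$, holds at nearby switching points. By compactness we can fix $\eta > 0$ such that, at every switching point over $K$,
\begin{equation}
\| \phi_t(\xi) \| \le C \re^{-2 \eta t} \| \xi \| \quad (t \ge 0), \qquad {\rm Re}\, \lambda < -2\eta \ \text{ for all eigenvalues $\lambda$ of $A$}.
\label{eq:eta}
\end{equation}

\subsection{Polynomial forcing}

We now allow $c$ in \eqref{eq:model} to depend on $t$. A solution on $(-\infty,0]$ is \emph{tempered} if $\xi(t) = \cO(\re^{-\eta t})$ as $t \to -\infty$.

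\begin{lemma}
Let $c$ be a polynomial. Then \eqref{eq:model} has at most one tempered solution. If $c \equiv 0$ this solution is zero. If $c \not\equiv 0$, then $\sigma(t)$ is non-zero, with the sign of $c(t)$, for all sufficiently negative $t$.
\label{le:liouville}
\end{lemma}

\begin{proof}
Choose $T$ with $\| \phi_T(\xi) \| \le \frac12 \re^{-\eta T} \| \xi \|$. By Gr\"onwall's inequality,
\[
\| \xi(t) \| \le \tfrac12 \re^{-\eta T} \| \xi(t-T) \| + C \max_{[t-T,t]} |c| .
\]
Iterating this for a tempered solution gives
\[
\| \xi(t) \| \le C \sum_{j \ge 0} 2^{-j} \max_{[t-(j+1)T,\,t-jT]} |c| .
\]
Thus $\xi \equiv 0$ if $c \equiv 0$. Otherwise $\xi(t) = \cO(|c(t)|)$ as $t \to -\infty$.

In the latter case let $t_n \to -\infty$. Since $c(t_n + t)/c(t_n) \to 1$ locally uniformly, a subsequence of $\xi(t_n + \cdot)/|c(t_n)|$ converges to a solution of \eqref{eq:model} that is bounded on $\R$. For this limit $c = \pm 1$ is constant, with the sign that the polynomial has near $-\infty$. By global stability the limit is the equilibrium, at which $\sigma$ has the same sign. This proves the claim about $\sigma$.

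It follows that, near $-\infty$, the difference $\zeta$ of two tempered solutions satisfies $\dot{\zeta} = A_L \zeta$ or $\dot{\zeta} = A_R \zeta$. It grows at most polynomially, so it vanishes near $-\infty$, and hence everywhere.
\end{proof}

\subsection{Rescaled limits of the switching function}

Consider solutions $z_n : (-\infty,T_n] \to K_{\rho_n}$ of \eqref{eq:mod} with $\ee = \ee_n \ge 0$, where $\ee_n, \rho_n \to 0$ and $z_n(0) \to p \in \cM_0$. We assume that either $T_n = 0$ for all $n$, in which case we put $J = (-\infty,0]$, or $T_n \to \infty$, in which case $J = \R$. The vector field is $\cO(\rho_n + \ee_n)$ on $K_{\rho_n}$, so $z_n \to p$ locally uniformly on $J$. Write $h_n(t) = h(z_n(t))$.

\begin{lemma}
Suppose $p \in \Sigma$, and that for some $\kappa_n > 0$ we have $|h_n(t)| \le \kappa_n \re^{-\eta t}$ for all $t \le T_n$. Then a subsequence of $h_n/\kappa_n$ converges locally uniformly on $J$ to $\sigma = c + \ell \xi$, where $c$ is a polynomial and $\xi$ is a solution of \eqref{eq:model} with $\| \xi(t) \| \le C \re^{-\eta t}$ on $J$.
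\label{le:limit}
\end{lemma}

This is the only place where the contact hypotheses are used. The lemma is proved in Appendix \ref{app:analytic} for points of analyticity, and in Appendix \ref{app:nondeg} for non-degenerate points. No lower bound on $\kappa_n$ is assumed. For instance it may be exponentially small in $1/\ee_n$.

The next lemma shows that, with the right normalisation, the limit is not trivial.

\begin{lemma}
Suppose $T_n = 0$, $p \in \Sigma$, and $\kappa_n = \sup_{t \le 0} \re^{\eta t} |h_n(t)| > 0$. Then the polynomial $c$ in Lemma \ref{le:limit} is not identically zero.
\label{le:nonzero}
\end{lemma}

\begin{proof}
Since $h_n$ is bounded, the supremum is attained at some $t_n \le 0$. If $(t_n)$ has a bounded subsequence then $\sigma \not\equiv 0$, and so $c \not\equiv 0$ by Lemma \ref{le:liouville}.

Suppose instead that $t_n \to -\infty$. The shifted solutions $z_n(t_n + \cdot)$ satisfy
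\[
|h_n(t_n + t)| \le |h_n(t_n)|\, \re^{-\eta t}, \qquad t \le -t_n .
\]
Along a subsequence they converge to some $p' \in \cM_0$. Taking $t = 1$ gives $|h(p')| \le \re^{-\eta} |h(p')|$, so $p' \in \Sigma$. Apply Lemma \ref{le:limit} at $p'$, with $J = \R$ and with $|h_n(t_n)|$ as the normalisation. We obtain $\hat{\sigma} = \hat{c} + \ell \hat{\xi}$ with $|\hat{\sigma}(0)| = 1$, where both $\hat{\sigma}$ and $\hat{\xi}$ are $\cO(\re^{-\eta t})$ on $\R$. The polynomial $\hat{c}$ therefore tends to zero as $t \to +\infty$, so it is zero. By Lemma \ref{le:liouville} we get $\hat{\sigma}(0) = 0$, a contradiction.
\end{proof}

\subsection{Proof of Proposition \ref{pr:key}}

Suppose the proposition is false. Then for each large $n$ there are solutions $z_n$ and $\tilde{z}_n$ that violate \eqref{eq:key} with $C_0 = n$ and $\gamma = \rho_0 = \ee_0 = 1/n$. Shift time so that $\re^{t/n} \| \Delta x(t) \|$ attains its maximum over $[t_0,t_1]$ at $t = 0$, and let $r_n = \| \Delta x(0) \| > 0$. For $t_0 \le t \le 0$,
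\begin{equation}
\| \Delta x(t) \| \le r_n \re^{|t|/n}, \qquad
\| \Delta y(t) \| \le \frac{r_n}{n} \re^{|t|/n}, \qquad
\| \Delta x(t_0) \| \le \frac{r_n}{n} \re^{|t_0|/n}.
\label{eq:violate}
\end{equation}
By Gr\"onwall's inequality $1 \le 2 \re^{C |t_0|}/n$, so $t_0 \to -\infty$. Also $r_n \le 2/n + C \| \Delta y(0) \|$, so $r_n \to 0$.

Passing to a subsequence, $z_n$ and $\tilde{z}_n$ converge locally uniformly on $(-\infty,0]$ to the same point $p \in \cM_0$. By \eqref{eq:violate} and the Arzel\`a--Ascoli theorem we may also assume that $\zeta_n = \Delta x / r_n$ converges locally uniformly to a Lipschitz function $\zeta$ with
\begin{equation}
\| \zeta(t) \| \le \| \zeta(0) \| = 1, \qquad \| \dot{\zeta} \| \le C \| \zeta \| .
\label{eq:zeta}
\end{equation}
We obtain a contradiction by showing that $\zeta \equiv 0$.

If $p \notin \Sigma$, then $\dot{\zeta} = D_x F(p;0) \zeta$. This matrix is Hurwitz and $\zeta$ is bounded in the past, so $\zeta \equiv 0$.

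Now let $p \in \Sigma$. Since $h_n \to 0$ and $\Delta y / r_n \to 0$, subtracting the two fast equations gives
\begin{equation}
\dot{\zeta}_n = A \zeta_n + b \left[ \Big( \frac{h_n}{r_n} + \ell \zeta_n \Big)^+ - \Big( \frac{h_n}{r_n} \Big)^+ \right] + o(1),
\label{eq:diff}
\end{equation}
locally uniformly. Let $\kappa_n = \sup_{t \le 0} \re^{\eta t} |h_n(t)|$. We may assume that $\kappa_n / r_n \to \lambda \in [0,\infty]$.

If $\lambda = 0$, then $\zeta$ is a bounded solution of \eqref{eq:model} with $c \equiv 0$, and so $\zeta \equiv 0$ by Lemma \ref{le:liouville}. If $\lambda > 0$, then by Lemmas \ref{le:limit} and \ref{le:nonzero} we may assume that $h_n/\kappa_n \to \sigma = c + \ell \xi$, where $c$ is a non-zero polynomial and $\xi$ is tempered. There are two cases.

If $\lambda < \infty$, then by \eqref{eq:diff} both $\lambda \xi$ and $\lambda \xi + \zeta$ are tempered solutions for the polynomial $\lambda c$. Thus $\zeta \equiv 0$ by Lemma \ref{le:liouville}.

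If $\lambda = \infty$, we use the fact that $\sigma$ has a fixed non-zero sign on some half-line $(-\infty,-T]$. On compact subsets of this half-line $h_n / r_n \to \pm \infty$, so \eqref{eq:diff} becomes $\dot{\zeta} = A_L \zeta$ or $\dot{\zeta} = A_R \zeta$. Hence $\zeta$ vanishes on $(-\infty,-T]$, and then everywhere by the second inequality in \eqref{eq:zeta}.
\hfill $\Box$

\section{Limits to dimension reduction}
\label{sec:limits}

\subsection{Consequences of a lack of analyticity}
\label{sub:smooth}

At a degenerate point of a $C^\infty$ system, terms that vanish to all orders can dictate the switching pattern. The following example exploits the classical parametric instability of a forced bilinear oscillator, cf.~\cite{ThBo83}.

\begin{theorem}
There is a $C^\infty$ system \eqref{eq:sys} with $k = m = 2$, and an annulus $\Omega$, such that $\cM_0$ is globally stable, there are no switching points over $\partial \Omega$, and the following holds. For every $\rho > 0$ there are arbitrarily small $\ee > 0$ for which the points whose backward orbits stay in $\Omega_\rho$ include a M\"obius band. In particular these points lie on no graph over $\Omega$, and in no set homeomorphic to $\Omega$.
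\label{th:smooth}
\end{theorem}

\begin{proof}
Let $T = 3\pi/4$. Choose a smooth $T$-periodic function $w_*$ that is negative on $(0,\pi/2)$, positive on $(\pi/2,T)$, and flat at its zeros. Then $w_*^+$ is smooth. Given $\nu > 0$, define the smooth $T$-periodic function $a$ by requiring $w_*$ to solve
\begin{equation}
\ddot{w} + \nu \dot{w} + w + 3 w^+ = a(t).
\label{eq:osc}
\end{equation}
The variational equation along $w_*$ has stiffness $1$ for time $\pi/2$ and stiffness $4$ for time $\pi/4$. With $\nu = 0$ its monodromy matrix is
\[
\begin{bmatrix} 0 & \frac12 \\ -2 & 0 \end{bmatrix}
\begin{bmatrix} 0 & 1 \\ -1 & 0 \end{bmatrix}
= \begin{bmatrix} -\frac12 & 0 \\ 0 & -2 \end{bmatrix}.
\]
Fix $\nu > 0$ so small that one multiplier is less than $-1$ and the other lies in $(-1,0)$.

Solutions close to $w_*$ have the same sign as $w_*$ outside a set of times of small measure. So near its fixed point, the period map of \eqref{eq:osc} differs from its linearisation by a map with arbitrarily small Lipschitz constant. By the Lipschitz unstable manifold theorem \cite[Chapter 5]{Sh87}, the fixed point has a local unstable arc, on which the period map reverses orientation.

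Use polar coordinates $(r,\theta)$ for $y \in \R^2 \setminus \{0\}$, let $\Omega = \{ \frac12 \le r \le \frac32 \}$, and consider
\begin{equation}
\begin{aligned}
\dot{x}_1 &= x_2, & \dot{r} &= \ee (1-r), \\
\dot{x}_2 &= -\nu x_2 - x_1 - 3 x_1^+ + r - 1 + \Theta(\theta;\ee), \qquad & \dot{\theta} &= \ee,
\end{aligned}
\label{eq:smoothEx}
\end{equation}
where
\[
\Theta(\theta;\ee) = \sum_{j \text{ odd},\ j \ge 1} \re^{-j}\, \omega\big( j^2 (\ee - \ee_j) \big)\, a(\theta/\ee_j), \qquad \ee_j = \frac{2\pi}{jT}.
\]
Here $\omega$ is a smooth function supported in $[-\frac{1}{10},\frac{1}{10}]$ with $\omega(0) = 1$. The terms are $2\pi$-periodic in $\theta$ and have disjoint supports in $\ee$. Each derivative of the $j$-th term is bounded by $\re^{-j}$ times a power of $j$. Thus $\Theta$ is $C^\infty$ and flat at $\ee = 0$. The switching points lie over $r = 1$, and $\cM_0$ is globally stable by Lemma \ref{le:planar}.

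When $\ee = \ee_j$, the restriction of \eqref{eq:smoothEx} to $r = 1$ is \eqref{eq:osc} with $x_1 = \re^{-j} w$. So there is a periodic orbit within $\cO(\re^{-j})$ of $\cM_0$. One revolution in $\theta$ comprises $j$ periods of \eqref{eq:osc}, and $j$ is odd, so the local unstable manifold of this orbit is a M\"obius band. A M\"obius band does not embed in the plane.
\end{proof}

With $\Theta$ deleted, \eqref{eq:smoothEx} satisfies the hypotheses of Theorem \ref{th:main}. Thus a perturbation that is flat in $\ee$ destroys the reduction. The example also shows that global stability does not imply stability under arbitrary switching between $A_L$ and $A_R$.

\subsection{A counterexample to Simpson's conjecture}

It is known that \eqref{eq:model} can be unstable at $c = 0$ even though $A_L$ and $A_R$ are Hurwitz \cite{CaFr06}. Simpson \cite[Conjecture 3.3]{Si18} proposed that this is the only obstruction: if both matrices are Hurwitz and the origin is asymptotically stable for $c = 0$, then the equilibrium is globally asymptotically stable for all $c$. By Lemma \ref{le:planar} this is true for $k \le 2$.

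\begin{theorem}
The conjecture is false for every $k \ge 3$.
\label{th:conj}
\end{theorem}

The example lies near a focus-centre bifurcation of the kind studied in \cite{CaFr05}. The point is to combine such a bifurcation with stability at $c = 0$, which we do using a Lyapunov function of Lur'e--Postnikov type.

\begin{proof}
For small $\alpha, \nu \ge 0$ consider
\begin{equation}
\dot{\xi}_1 = \xi_2, \qquad
\dot{\xi}_2 = -\xi_1 - \nu \xi_2 + \sigma^+, \qquad
\dot{\xi}_3 = -\xi_3 + \sigma^+,
\label{eq:conjEx}
\end{equation}
with $\sigma = c - \xi_1 + \alpha \xi_2 - \xi_3$. The characteristic polynomial of $A_L$ is $(s^2 + \nu s + 1)(s+1)$, which is Hurwitz for $\nu > 0$. At $\alpha = \nu = 0$ that of $A_R$ is $s^3 + 2s^2 + 2s + 3$, so $A_R$ is Hurwitz for small $\alpha$ and $\nu$. The row $\ell$ annihilates no eigenvector of $A_L$. The system is therefore observable and can be put in the canonical form of \cite{Si18}.

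First let $c = 0$. For $\alpha = \nu = 0$, the function $W = \frac12 (\| \xi \|^2 + (\sigma^+)^2)$ satisfies $\dot{W} = -(\xi_3 - \sigma^+)^2$. On a complete orbit with $\dot{W} \equiv 0$, the quantity $\xi_3 = \sigma^+$ is constant. If it were positive, then $\xi_1 = -2\xi_3$ would be constant, whereas the equation for $\xi_2$ would give $\xi_1 = \xi_3$. So it is zero. Then $\xi_1 = -\sigma \ge 0$ and $\ddot{\xi}_1 = -\xi_1$, which forces $\xi \equiv 0$. By LaSalle's principle the origin is globally asymptotically stable.

As in the derivation of \eqref{eq:eta}, there is now a $T$ such that $\| \phi_T(\xi) \| \le \frac12 \| \xi \|$ for all small $\alpha$ and $\nu$. So the origin remains asymptotically stable. Moreover, by Gr\"onwall's inequality, each forward orbit with $c = -1$ is bounded uniformly in small $\alpha$ and $\nu$.

Now fix a small $\alpha \in (0,\frac14]$ and let $c = -1$, so that the equilibrium is $\xi = 0$. Put
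\[
E = \tfrac12 \left( \xi_1^2 + \xi_2^2 + (\sigma^+)^2 \right), \qquad R = \frac{1 + \alpha/4}{\sqrt{1 + \alpha^2}}.
\]
When $\nu = 0$, a direct calculation gives
\[
\dot{E} = \sigma^+ \big[ (1+\alpha) \xi_3 + \alpha (1 - \alpha \xi_2) - (1 - 2\alpha) \sigma \big].
\]
On the set $S = \{ E \le R^2/2,\ \xi_3 \ge 0 \}$ we have $\sigma \le \alpha/4$ and $|\xi_2| \le 2$. Hence
\begin{equation}
\dot{E} \ge \tfrac{\alpha}{4} \sigma^+ \quad \text{on $S$, when $\nu = 0$}.
\label{eq:gain}
\end{equation}

Suppose that the orbit of $(2,0,0)$ converges to $0$ for a sequence $\nu_n \to 0^+$. Along each of these orbits $\xi_3 \ge 0$, and there is a last time at which $E = R^2/2$. Shift this time to $0$ and pass to a limit, using the uniform bound. We obtain a solution for $\nu = 0$ that starts with $E = R^2/2$ and stays in $S$ for $t \ge 0$. By \eqref{eq:gain}, $\sigma^+ \equiv 0$. But then $\xi_3 \to 0$ and $(\xi_1,\xi_2)$ rotates on a circle of radius $R$, so $\limsup \sigma = \alpha/4 > 0$. This is a contradiction. Thus for all small $\nu > 0$ the equilibrium at $c = -1$ is not globally attracting.

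For $k > 3$, append the equations $\dot{\xi}_j = -j \xi_j$ for $j = 4,\ldots,k$, and add $\xi_4 + \cdots + \xi_k$ to $\sigma$. Observability, the Hurwitz property and stability at $c = 0$ are preserved, and \eqref{eq:conjEx} remains an invariant subsystem.
\end{proof}

\subsection{Critical manifolds of saddle type}

For a saddle-type critical manifold, the natural replacement for global stability is that the equilibrium be the only solution of the layer equations that is bounded on $\R$. This does not suffice, even for a PWL system with only quadratic tangencies. Consider
\begin{equation}
\begin{aligned}
\dot{x}_1 &= x_2, \qquad \dot{x}_2 = x_3, \qquad \dot{x}_3 = x_1 + x_2 - x_3 + h^+, \\
\dot{y}_1 &= -2 \ee y_2, \qquad \dot{y}_2 = \ee,
\end{aligned}
\label{eq:saddleEx}
\end{equation}
with $h = y_1 - 800 x_2$. Here $H(y) = (-y_1^+,0,0)$. Since $h_0 = y_1$ and $\cD_0^2 h_0 = -2$, every switching point is non-degenerate.

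\begin{theorem}
For \eqref{eq:saddleEx}, each of $A_L$ and $A_R$ has two stable eigenvalues and one unstable eigenvalue. For every $y$, the point $H(y)$ is the only solution of the layer equations that is bounded on $\R$. Nevertheless, for all small $\ee > 0$, no continuous function $H_\ee : [-3,3]^2 \to \R^3$ with $\| H_\ee - H \| \le 1/6400$ has a locally invariant graph.
\label{th:saddle}
\end{theorem}

\begin{proof}
The characteristic polynomials are $(s-1)(s+1)^2 + \beta s$, with $\beta = 0$ for $A_L$ and $\beta = 800$ for $A_R$. For any real $\beta$ the real part at $s = {\rm i} \omega$ is $-\omega^2 - 1$, so no root crosses the imaginary axis as $\beta$ varies. Along the layer equations,
\[
\frac{d}{dt} \left( \frac{x_3^2 - x_2^2}{2} - x_1 x_2 + \frac{(h^+)^2}{1600} \right) = -x_2^2 - x_3^2 .
\]
So a solution that is bounded on $\R$ tends to the unique equilibrium in both directions. The function in brackets is then constant along it, and the solution is the equilibrium.

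Suppose $H_\ee$ exists. For $-1 \le a \le \frac18$, its graph contains a solution with $y = (a - \ee^2 t^2, \ee t)$, $|t| \le 1/\ee$, that depends continuously on $a$. On the graph $|800 x_2| \le \frac18$. Hence $h \le 0$ for $|t| \ge 1/(2\ee)$, and $h < 0$ throughout if $a = -1$.

Solve the fast equations by variation of constants, integrating the stable modes of $A_L$ from $-1/\ee$ and the unstable mode from $1/\ee$. For $|t| \le 1/(2\ee)$, and uniformly in $a$, this gives
\[
h(t) = a - \ee^2 t^2 + 200 \int \Gamma(t-s) h(s)^+ \,ds + \cO\big( \re^{-1/(4\ee)} \big),
\]
where
\[
\Gamma(t) = \begin{cases} \re^t, & t \le 0, \\ (1-2t) \re^{-t}, & t \ge 0, \end{cases}
\]
has two-sided Laplace transform $-4s/((s-1)(s+1)^2)$. Note that $|\Gamma| \le 1$ and $|\Gamma(t) - 1| \le 3|t|$. Put $t = \hat{t}/200$ and $(h,a) = (\ee/200)^2 (\hat{h},\hat{a})$. Then, as $\ee \to 0$,
\begin{equation}
\hat{h}(\hat{t}) = \hat{a} - \hat{t}^{\,2} + \int \Gamma\Big( \frac{\hat{t} - s}{200} \Big) \hat{h}(s)^+ \,ds + o(1).
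\label{eq:inner}
\end{equation}

Let $M = \int \hat{h}^+ \,d\hat{t}$. This is a continuous function of $\hat{a}$ that vanishes when $a = -1$. We use the identity $\int (v - \hat{t}^{\,2})^+ \,d\hat{t} = \frac43 (v^+)^{3/2}$. At $\hat{a} = 3$ we have $M > \frac43$, since otherwise \eqref{eq:inner} would give $\hat{h} \ge \frac32 - \hat{t}^{\,2}$ and hence $M > \frac43$. So there exist $\hat{a}_1 < \hat{a}_2 < 3$ at which $M = \frac16$ and $M = \frac43$ respectively.

At either value, \eqref{eq:inner} shows that $\hat{h}^+$ is supported in $[-3,3]$. For $\hat{t}$ and $s$ in this interval the kernel is within $0.09$ of $1$. So for small $\ee$ we have $|\hat{h} - (\hat{a} + M - \hat{t}^{\,2})| \le \frac18$ on $[-3,3]$. Integrating positive parts yields
\[
\left| \hat{a} + M - (3M/4)^{2/3} \right| \le \tfrac18 .
\]
Thus $\hat{a}_1 \ge \frac{1}{12} - \frac18$ and $\hat{a}_2 \le -\frac13 + \frac18$, contradicting $\hat{a}_1 < \hat{a}_2$.
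\end{proof}

The obstruction is a fold in the relation between $\hat{a}$ and $M$. It arises because the unstable mode lets the later part of an excursion across $\Sigma$ influence the earlier part. When $\cM_0$ is attracting there is no such feedback, and Lemma \ref{le:liouville} gives uniqueness.

\section{Discussion}
\label{sec:conc}

We have shown that a corner in an attracting critical manifold does not obstruct dimension reduction. If the PWL approximations at the corner are globally stable, then non-degenerate smooth systems have slow manifolds with asymptotic phase, and the invariant sets of all piecewise-analytic systems are governed by a Lipschitz equation in the slow variables. With at most two fast variables the stability hypothesis is simply that the Jacobians are Hurwitz. By time reversal, the same results hold for repelling critical manifolds. The examples of \S\ref{sec:limits} show that analyticity is needed at degenerate points, that stability at the corner itself is not enough, and that the saddle case is different in kind.

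Several questions remain. We have not removed the condition at $\partial \Omega$ from Theorem \ref{th:main}, because our cut-off does not preserve the ideal used in Appendix \ref{app:analytic}. We have not treated switching manifolds that intersect on $\cM_0$, where the transient caused by one switch can control the pattern of another. Finally, it would be useful to characterise the saddle-type corners that do admit slow manifolds, and to describe the dynamics created when a recurrent slow orbit repeatedly meets the fold in Theorem \ref{th:saddle}.

\appendix

\section{Proof of Lemma \ref{le:planar}}
\label{app:planar}

The case $\ell = 0$ is trivial. If $k = 1$, or if $(A,\ell)$ is unobservable, then $\ell A = a \ell$ for some $a$. Thus $\dot{\sigma} = a(\sigma - c) + \ell b \sigma^+$. The numbers $a$ and $a + \ell b$ are eigenvalues of $A_L$ and $A_R$, so they are negative. Hence $\sigma$ converges exponentially to its equilibrium value, and then so does $\xi$.

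Otherwise the canonical form is
\[
\dot{x}_1 = x_2 - \varphi_1(x_1), \qquad \dot{x}_2 = y_1 - \varphi_2(x_1).
\]
The slopes of the PWL functions $\varphi_1$ and $\varphi_2$ are the coefficients of the two characteristic polynomials, so they are positive. If $x^*$ is the equilibrium, then
\[
W = \tfrac12 (x_2 - x_2^*)^2 + \int_{x_1^*}^{x_1} (\varphi_2(s) - y_1) \,ds
\]
is positive definite about $x^*$ and proper. It satisfies
\[
\dot{W} = -\big( \varphi_1(x_1) - \varphi_1(x_1^*) \big) \big( \varphi_2(x_1) - \varphi_2(x_1^*) \big) \le 0,
\]
with equality only at $x_1 = x_1^*$. LaSalle's principle completes the proof.
\hfill $\Box$

\section{Proof of Lemma \ref{le:limit} at a point of analyticity}
\label{app:analytic}

Here \eqref{eq:sys} is analytic near $p$ and $\chi = 1$ near $y_p$. Let $\mathcal{R}$ be the ring of germs of real-analytic functions of $(z,\ee)$ at $(p;0)$, and let $\fm$ be its maximal ideal. This ring is Noetherian \cite{Ru93}. We use the following consequence of the Artin--Rees lemma \cite[Corollary 10.10]{AtMa69}: for any ideal $I \subset \mathcal{R}$ there is an $r$ such that $I \cap \fm^r \subset \fm I$.

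Define the derivations
\[
\cL = f \cdot \nabla_x + \ee g \cdot \nabla_y, \qquad \mathcal{B} = b \cdot \nabla_x + \ee d \cdot \nabla_y \,.
\]
Let $I$ be the ideal generated by $h, \cL h, \cL^2 h, \ldots$. It is generated by the first $N_0$ of these functions, for some $N_0 \ge 1$. Choose $r$ as above.

The vector field $\cL$ vanishes at $(p;0)$, so it preserves each $\fm^j$ and acts on the finite-dimensional space $\mathcal{R}/\fm^r$. Its linear part in the variables $(x,y,\ee)$ is block triangular, and its eigenvalues are those of $A$ together with zeros. On $\fm^j/\fm^{j+1}$ the eigenvalues of $\cL$ are sums of $j$ such numbers. By \eqref{eq:eta}, each eigenvalue of $\cL$ on $\mathcal{R}/\fm^r$ is therefore zero or has real part less than $-2\eta$.

Let $P(s) = \sum_{j=0}^N P_j s^j$ be the characteristic polynomial of this action, multiplied by $s^{N_0} \det(sI_k - A)$. Then $P$ is monic, $N \ge N_0$, $P(A) = 0$, and the non-zero roots of $P$ have real part less than $-2\eta$. By the Cayley--Hamilton theorem, $P(\cL) h \in I \cap \fm^r \subset \fm I$. That is,
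\begin{equation}
P(\cL) h = \sum_{j < N} a_j \cL^j h, \qquad a_j(p;0) = 0.
\label{eq:AR}
\end{equation}
Also $D_x(\cL \varphi) = (D_x \varphi) A$ at $(p;0)$ for every $\varphi \in \mathcal{R}$. Hence $(\mathcal{B} \cL^j h)(p;0) = \ell A^j b$.

Let $w_j(t) = (\cL^j h)(z_n(t);\ee_n)$ and $w = (w_0,\ldots,w_{N-1})$, so that $w_0 = h_n$. The derivative along solutions is $\cL + h^+ \mathcal{B}$. So, locally uniformly on $J$ as $n \to \infty$,
\begin{equation}
\dot{w}_j = w_{j+1} + \big( \ell A^j b + o(1) \big) w_0^+ \quad (j < N), \qquad
w_N = -\sum_{j < N} P_j w_j + o(1) \| w \|,
\label{eq:w}
\end{equation}
where the second formula comes from \eqref{eq:AR}. The error terms are proportional to $w$. This is why the size of $\kappa_n$ plays no role.

We claim that $w(0)/\kappa_n$ is bounded. If not, divide by $\| w(0) \|$ and apply Gr\"onwall's inequality and the Arzel\`a--Ascoli theorem. A subsequence converges on $[-1,0]$ to a non-zero solution of \eqref{eq:w} without its error terms. For this solution $w_0 \equiv 0$, because $h_n = \cO(\kappa_n)$. But then $w_1, w_2, \ldots$ vanish in turn, a contradiction.

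It follows that a subsequence of $w/\kappa_n$ converges locally uniformly on $J$ to a solution $\bar{w}$ of \eqref{eq:w} without its error terms. Let $\sigma = \bar{w}_0$, so that $|\sigma(t)| \le \re^{-\eta t}$, and define
\[
\xi(t) = \int_{-\infty}^t \re^{A(t-s)} b\, \sigma(s)^+ \,ds .
\]
By \eqref{eq:eta}, $\| \xi(t) \| \le C \re^{-\eta t}$. Also $\dot{\xi} = A\xi + b\sigma^+$.

The functions $c_j = \bar{w}_j - \ell A^j \xi$ satisfy $\dot{c}_j = c_{j+1}$ for $j < N$, and $\sum_{j \le N} P_j c_j = -\ell P(A) \xi = 0$. Thus $c = c_0 = \sigma - \ell \xi$ solves $P(\frac{d}{dt}) c = 0$. Since $c(t) = \cO(\re^{-\eta t})$ as $t \to -\infty$, no non-zero root of $P$ contributes to it. Therefore $c$ is a polynomial.
\hfill $\Box$

\section{Proof of Lemma \ref{le:limit} at a non-degenerate point}
\label{app:nondeg}

Let $N = j$ in case (a) of Definition \ref{df:nondeg}, and $N = q$ in case (b). Let $S \subset K$ be the compact set over which the switching points lie. The function $H_L$ is defined and smooth near $S$, it agrees with $H$ on $S$, and $A(y) = D_x f(H_L(y),y;0)$ is Hurwitz there.

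We apply Fenichel's theorem \cite[Theorem 9.1]{Fe79} to the \emph{smooth} system $\dot{x} = f$, $\dot{y} = \ee \chi g$. It provides a function $\psi(y;\ee)$, of class $C^{N+2}$ near $S \times \{0\}$, with $\psi(y;0) = H_L(y)$ and with a locally invariant graph. That is,
\[
f(\psi,y;\ee) = \ee \chi\, (D_y \psi)\, g(\psi,y;\ee).
\]

\emph{The fast deviation.}
Let $u = x - \psi(y;\ee_n)$ along $z_n$, whenever $y$ is in the closure of a small neighbourhood $V'$ of $S$. By the invariance equation and the mean value theorem,
\begin{equation}
\dot{u} = \mathcal{A}_n(t) u + h_n^+ \left( b - \ee_n \chi\, (D_y \psi)\, d \right),
\label{eq:u}
\end{equation}
where $\| \mathcal{A}_n(t) - A(y(t)) \| \le C (\| u \| + \ee_n)$. This difference is as small as we please if $V'$ is small and $n$ is large.

Let $Q(y)$ be the positive definite solution of
\[
\big( A(y) + \tfrac32 \eta I_k \big)^{\sf T} Q + Q \big( A(y) + \tfrac32 \eta I_k \big) = -I_k \,.
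\]
Since $\dot{y} = \cO(\ee_n)$, the Lyapunov function $u^{\sf T} Q(y) u$ shows that the evolution operator of $\mathcal{A}_n$ is bounded by $C \re^{-3\eta(t-s)/2}$ while $y$ remains in $\overline{V'}$.

Fix a compact subset of $J$. For large $n$, we have $y(t) \in V'$ for all $t$ in this set. Follow the solution backward from such a $t$. Either it stays over $V'$, in which case $u$ is bounded, or it first reaches $\partial V'$ at some time $t_*$. In the second case $|h_n(t_*)|$ is bounded below independently of $n$, because there are no switching points over $K \cap \partial V'$. So $\| u(t_*) \| \le C |h_n(t_*)| \le C \kappa_n \re^{-\eta t_*}$. In both cases variation of constants gives
\[
\| u(t) \| \le C \kappa_n \re^{-\eta t},
\]
with $C$ independent of the compact set. By \eqref{eq:u}, a subsequence of $u/\kappa_n$ converges locally uniformly to a function $\xi$ with $\| \xi(t) \| \le C \re^{-\eta t}$.

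\emph{The slow part of the switching function.}
Let $\tilde{h}(y;\ee) = h(\psi,y)$ and $\cD = g(\psi,y;\ee) \cdot \nabla_y$. At $\ee = 0$ these are $h_0$ and $\cD_0$. We claim that, near $(y_p;0)$,
\begin{equation}
| \cD^{N+1} \tilde{h} | \le C \sum_{j=0}^N | \cD^j \tilde{h} | .
\label{eq:finite}
\end{equation}
In case (a) the right-hand side is bounded below, so this is clear. In case (b), let $\bar{g}$ be the $\bar{y}$-component of $g(\psi,y;\ee)$. Then $\cD^{j+1} \tilde{h} = \nabla_{\bar{y}} (\cD^j \tilde{h}) \cdot \bar{g}$. For $j = 0,\ldots,q-1$ these relations form an invertible linear system for $\bar{g}$. Thus $\| \bar{g} \| \le C \sum_{j=1}^q |\cD^j \tilde{h}|$, while $|\cD^{q+1} \tilde{h}| \le C \| \bar{g} \|$. This proves \eqref{eq:finite}.

Along $z_n$ define $v_j = (\ee_n \chi)^j \cD^j \tilde{h}$, and let $v = (v_0,\ldots,v_N)$. We have
\[
\dot{y} = \ee_n \chi \big( g(\psi,y;\ee_n) + \cO(\| u \| + |h_n|) \big), \qquad \dot{\chi} = \cO(\ee_n \chi).
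\]
Therefore, locally uniformly on $J$,
\begin{equation}
\dot{v}_j = v_{j+1} + \cO(\ee_n) \left( \| v \| + \kappa_n \right) \quad (j \le N), \qquad v_{N+1} = \cO(\ee_n) \| v \|,
\label{eq:v}
\end{equation}
where the last estimate follows from \eqref{eq:finite}. Moreover $h_n = v_0 + (\ell + o(1)) u$, so $v_0 = \cO(\kappa_n)$.

If $v(0)/\kappa_n$ were unbounded, a subsequence of $v/\| v(0) \|$ would converge to a non-zero solution of $\dot{v}_j = v_{j+1}$, $v_{N+1} = 0$, with $v_0 \equiv 0$. This is impossible. So $v/\kappa_n$ is locally bounded, and by \eqref{eq:v} a subsequence of $v_0/\kappa_n$ converges to a polynomial $c$ of degree at most $N$. Hence $h_n/\kappa_n \to \sigma = c + \ell \xi$. Dividing \eqref{eq:u} by $\kappa_n$ and passing to the limit gives $\dot{\xi} = A \xi + b \sigma^+$.
\hfill $\Box$

\end{document}
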